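# The Distribution of Kernel Ridgeless Interpolators in Fixed Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact theories of Ridge(less) regression replace the estimator by a Ridge estimator in a Gaussian sequence model. They are proved for independent or concentrated features, but are routinely applied to kernel regression in fixed dimension, where the features are neither. We justify this replacement for translation-invariant kernels on the $d$-dimensional torus. For every sufficiently large $d$, the law of the kernel interpolator at a typical location is within $C(0.95^d+m^{-1/5})$ of a Gaussian prediction, where $m$ is the sample size. The assumptions involve only the kernel spectrum and bounds on the design density. The implicit regularization and the effective noise are functions of position, determined by a fixed point equation.

For eigenvalues decaying with exponent $\alpha$ and any continuous positive density, the interpolation error is nearly $\mathcal N(0,(\alpha-1)\sigma^2)$. An exponentially small error is unavoidable: for these kernels the Gaussian model does not become exact as $m\to\infty$ with $d$ fixed.

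## 1. Introduction

### 1.1. Overview

Consider the nonparametric regression model
$$Y_i=f(X_i)+\xi_i,\qquad 1\le i\le m.$$
The $X_i$ are i.i.d. on $\mathbb T=\mathbb R^d/\mathbb Z^d$ with density $\rho$, and $f$ is continuous. The errors are i.i.d. and independent of the design, with mean $0$ and variance $\sigma^2$. Let
$$K(x,y)=\sum_{k\in\mathbb Z^d}\lambda_ke^{2\pi i k\cdot(x-y)},\qquad \lambda_k=\lambda_{-k}>0,\quad \sum_k\lambda_k<\infty,$$
be a kernel with reproducing kernel Hilbert space $H$. Write $K_X=(K(X_i,X_j))_{i,j}$ and $\mathbf k(x)=(K(x,X_i))_i$. For $\eta\ge0$, the *kernel Ridge(less) estimator* is
$$\hat f(x)=\mathbf k(x)^\top(K_X+\eta I)^{-1}Y .$$
At $\eta=0$ it is the interpolator of minimum $H$-norm.

Han and Xu [HX23] studied linear regression with linearly transformed independent features and proportional dimension. They showed that the Ridgeless interpolator is distributed approximately as a positively regularized estimator in a Gaussian sequence model, and conjectured that the description extends to the nonparametric regime. The associated risk formula is widely used for kernel methods [SH02, BCP20, MSA+22], where it amounts to treating the eigenfunctions as independent Gaussian variables.

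In nonparametric regression, however, infinitely many features are functions of the same $d$ coordinates. When $d$ is fixed and $m\to\infty$, the design contains nearly coincident points and large holes, and the normalized Gram matrix becomes ill-conditioned. We ask how accurate the Gaussian model is in this regime.

### 1.2. Distribution of kernel Ridge(less) estimators

We construct a Ridge estimator $\hat f^{\rm seq}$ in a Gaussian white noise model and prove in Theorem 2.2 that
$$\int_{\mathbb T}\operatorname{dist}\big(\hat f(x),\hat f^{\rm seq}(x)\big)\,dx\le C\,(0.95^d+m^{-1/5}).\tag{1.1}$$
The same holds for linear combinations of values at several points. The constant depends on neither $d$ nor $m$, and $\eta=0$ is allowed. No probabilistic property of the eigenfunctions is assumed.

The scalar parameters of [HX23] become functions. The implicit regularization varies with the design density, and the effective noise varies with the local approximation error.

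### 1.3. Risk formulae

Theorem 3.1 gives the pointwise squared risk. Theorem 3.2 treats eigenvalues decaying like $j^{-\alpha}$, as for Matérn kernels. There the implicit regularization is asymptotically proportional to $\rho(x)^{1-\alpha}$. The excess risk is nevertheless $(\alpha-1)\sigma^2$ for every continuous density, up to the error in (1.1). This is the tempered overfitting constant that [MSA+22] derived under the Gaussian ansatz. Proposition 3.3 shows that the dependence on $d$ in (1.1) is optimal apart from the base of the exponential.

### 1.4. Further literature

#### 1.4.1. Relation to mean-field asymptotics

The dimension-free results of [CM24, Che26] assume concentration of quadratic forms of the features. The closest rigorous work on actual kernels is [MS24]. It assumes tail bounds for the leading eigenfunctions and operator norm concentration of the remaining Gram matrix, and verifies them on the sphere when $m$ is polynomial in $d$; see also [XHM+22].

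For band-limited fields with a cubic band, [NCV08] showed that the spectrum approaches the Marchenko–Pastur law as $d\to\infty$. Position-dependent self-consistent equations were obtained non-rigorously, by the replica method, in [MO02].

#### 1.4.2. Relation to interpolation in fixed dimension

Inconsistency of kernel interpolators in fixed dimension is proved in [RZ19, Buc22, HHLS23], and risk upper bounds are given in [BS24]. These results identify neither the constant in the risk nor the law of the error.

### 1.5. Organization

Sections 2 and 3 state the results. Section 4 outlines the argument, and Sections 5–9 contain the proofs.

### 1.6. Notation

Put $\mu(dx)=m\rho(x)\,dx$, and abbreviate $\int(\cdot)\,\mu(dy)$ to $\int_y$. The norm and inner product of $L^2(\mu)$ are $\|\cdot\|_2$ and $(\cdot,\cdot)$. Kernels are identified with operators on $L^2(\mu)$, and $\preceq$ is the positive semidefinite order. Constants $c,C$, including those in $\lesssim$, depend only on the parameter $A$ below and on fixed exponents.

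## 2. Distribution of kernel Ridge(less) estimators

### 2.1. Some definitions

Let
$$\mathcal N(t)=\frac\eta t+\sum_k\frac{\lambda_k}{\lambda_k+t},$$
and let $\tau>0$ solve $\mathcal N(\tau)=m$.

A *profile* is a measurable function $v:\mathbb T\to(0,\infty)$ bounded away from $0$ and $\infty$. Let $G_v$ be the reproducing kernel of $H$ under the squared norm $\|\varphi\|_H^2+\int\varphi^2/v\,d\mu$.

For real random variables, $d_3(U,V)$ is the supremum of $|\mathbb E\phi(U)-\mathbb E\phi(V)|$ over $\phi$ whose first three derivatives are bounded by $1$.

### 2.2. Working assumptions

Fix $A\ge2$. Let $J$ be the absolute constant of Lemma 5.1, and put $\mathsf J=\{-J,\dots,J\}^d$.

**Assumption 1.** $A^{-1}\le\rho\le A$.

**Assumption 2.** For all $t\ge1$, $\ \mathcal N(t\tau)\le At^{-1/A}m$ and $\mathcal N(\tau/t)\ge A^{-1}t^{1/A}m$.

**Assumption 3.** Every level set $\Omega=\{k:\lambda_k>t\}$, $t>0$, satisfies $|\Omega+\mathsf J|\le1.1|\Omega|+m$.

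Assumption 2 says that the effective dimension $\mathcal N$ grows at least like a power. This keeps the problem away from a double descent peak.

Assumption 3 says that the kernel uses all $d$ coordinates. If $\lambda_k$ is any non-increasing function of $|k|$, the level sets are lattice balls, so it holds for all $m\ge m_0(d)$.

### 2.3. The fixed point equation

Consider the equation
$$s_*(x)=\eta+G_{s_*}(x,x).\tag{2.1}$$
Given its solution, put $G=G_{s_*}$ and define
$$\ell(x,y)=\frac{G(x,y)}{s_*(y)},\qquad f_*(x)=\int_y\ell(x,y)f(y),\qquad b=f-f_*.$$
Thus $f_*$ minimizes $\|\varphi\|_H^2+\int(f-\varphi)^2/s_*\,d\mu$. The *effective noise* $\gamma$ solves
$$\gamma(x)^2=\sigma^2+b(x)^2+\int_y\ell(x,y)^2\gamma(y)^2 .\tag{2.2}$$

**Proposition 2.1.** *Under Assumptions 1 and 2, the following hold.*

1. *Equation (2.1) has a unique solution among profiles, and $c\le s_*/(m\tau)\le C$.*
2. *Let $\Lambda$ be the operator with kernel $\ell(x,y)^2$. Then $\sum_{j\ge0}\Lambda^j$ converges and has norm at most $C$ on $L^1(\mu)$ and on $L^\infty$. In particular, (2.2) has a unique bounded solution.*

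Let $W$ be Gaussian white noise with control measure $\mu$. The Ridge estimator in the model $f\,d\mu+\gamma\,dW$, with regularization profile $s_*$, is
$$\hat f^{\rm seq}(x)=f_*(x)+\int\ell(x,y)\gamma(y)\,W(dy).$$
If $\rho\equiv1$, then $s_*=m\tau$ and $\ell$ is the Fourier multiplier $\lambda_k/(\lambda_k+\tau)$. Integrating (2.2) then gives the familiar formula
$$\int\gamma^2dx=\frac{\sigma^2+\sum_k\tau^2|f_k|^2/(\lambda_k+\tau)^2}{1-m^{-1}\sum_k\lambda_k^2/(\lambda_k+\tau)^2}.$$

### 2.4. Distribution of kernel Ridge(less) estimators

Put $\varepsilon=0.95^d+m^{-1/5}$.

**Theorem 2.2.** *There are $C,d_0$ depending only on $A$ with the following property. Suppose that Assumptions 1–3 hold, $d\ge d_0$, $\|b\|_\infty\le1$ and $\mathbb E|\xi_1|^3\le1$. Then, for every signed measure $\nu$ on $\mathbb T$ of total variation at most $1$,*
$$\int_{\mathbb T}d_3\big(\nu*\hat f(x),\ \nu*\hat f^{\rm seq}(x)\big)\,dx\le C\varepsilon .$$

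The conditions on $b$ and $\xi$ only fix a scale, since both estimators are homogeneous in $(f,\xi)$. In particular, $f$ need not belong to $H$, and $\sigma=0$ is allowed. Finitely supported $\nu$ and trigonometric test functions give the joint law at several points.

**Remark.** The constants are not optimized. Assumption 2 excludes super-polynomially decaying spectra at $\eta=0$, so interpolation with the Gaussian kernel is not covered. Its second inequality is automatic when $\eta\ge m\tau/A$.

## 3. Risk formulae

**Theorem 3.1.** *Under the conditions of Theorem 2.2,*
$$\int_{\mathbb T}\Big|\mathbb E\big(\hat f(x)-f(x)\big)^2-\big(\gamma(x)^2-\sigma^2\big)\Big|\,dx\le C\varepsilon\,\big(1+\|b\|_\infty^2\log^A(em)\big).$$

Call $K$ a *power law kernel with exponent $\alpha>1$* if $\lambda_k$ is a non-increasing function of $|k|$ and $|k|^{\alpha d}\lambda_k$ has a positive finite limit. The periodic Matérn kernel of smoothness $\varsigma$ has $\alpha=1+2\varsigma/d$.

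**Theorem 3.2.** *Fix $d\ge d_0(A)$ and a power law kernel with exponent $\alpha\le A/2$. Let $\rho$ be continuous and satisfy Assumption 1. Let $f\in H$, $\mathbb E|\xi_1|^3\le1$ and $\eta=0$. As $m\to\infty$, we have $s_*/(m\tau)\to\rho^{1-\alpha}$ in $L^1(dx)$, and*
$$\limsup_{m}\int_{\mathbb T} d_3\big(\hat f(x)-f(x),\ \mathcal N(0,(\alpha-1)\sigma^2)\big)\,dx\le C\,0.95^d,$$
$$\limsup_{m}\int_{\mathbb T}\big|\mathbb E(\hat f(x)-f(x))^2-(\alpha-1)\sigma^2\big|\,dx\le C\,0.95^d .$$

**Proposition 3.3.** *Take a power law kernel with exponent $\alpha$, with $d\ge d_0(\alpha)$, $\rho\equiv1$, $f=0$ and $\eta=0$. For all large $m$, at least one of the Gaussian and Laplace noise laws of variance $1/4$ satisfies*
$$\int_{\mathbb T}d_3\big(\hat f(x),\hat f^{\rm seq}(x)\big)\,dx\ge c(\alpha)\,64^{-d}.$$

## 4. Proof outline

### 4.1. Technical tools

**(T1)** Beckner's inequality [Bec75] gives $\|\Phi\|_{4}^4\le(4/\sqrt{27})^d\|\hat\Phi\|_{4/3}^4$ on $\mathbb R^d$. If $\hat\Phi$ is supported on a set of measure $V$, Hölder's inequality then yields
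$$\|\Phi\|_{L^4}^4\le(4/\sqrt{27})^d\,V\,\|\Phi\|_{L^2}^4 .$$
Note that $4/\sqrt{27}<0.77$.

**(T2)** Let $\mathcal X$ be a Poisson process with finite intensity measure $\pi$. Write $D_zU=U(\mathcal X\cup\{z\})-U(\mathcal X)$ and
$$\delta(u)=\sum_{z\in\mathcal X}u(z;\mathcal X\setminus\{z\})-\int u\,d\pi .$$
Mecke's formula says that $\mathbb E\delta(u)=0$. We use it, its multivariate form, and the following facts [Las16]:
$$\operatorname{Var}U\le\mathbb E\!\int(D_zU)^2d\pi,\qquad \mathbb E\,U\delta(u)=\mathbb E\!\int u(z)D_zU\,d\pi,$$
$$\mathbb E\,\delta(u)^2=\mathbb E\!\int u^2d\pi+\mathbb E\!\iint D_zu(y)\,D_yu(z)\,d\pi^2\le\mathbb E\!\int u^2d\pi+\mathbb E\!\iint (D_zu(y))^2d\pi^2 .$$
They require square integrability of the terms shown. In our applications this follows from Proposition 7.1 and Mecke's formula.

**(T3)** For independent symmetric random matrices, $\mathbb E\operatorname{tr}e^{\sum Y_j}\le\operatorname{tr}e^{\sum\log\mathbb Ee^{Y_j}}$ [Tro12, Lemma 3.4].

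### 4.2. Normalization and further notation

Dividing $K$ and $\eta$ by $m\tau$ changes neither estimator, so we assume $m\tau=1$. Put
$$S_k=m\lambda_k,\qquad n(t)=\frac{\mathcal N(t\tau)}m=\frac\eta t+\frac1m\sum_k\frac{S_k}{S_k+t},\qquad \Omega_t=\{k:S_k>t\}.$$
Then $n(1)=1$, $\eta\le1$ and $|\Omega_t|\le2m\,n(t)$. We also put
$$\kappa=0.78^d,\qquad \mathcal E(\varphi)=\|\varphi\|_H^2+\|\varphi\|_2^2,\qquad \|\varphi\|_X^2=\|\varphi\|_H^2+\sum_i\varphi(X_i)^2 .$$

Until Section 8.5 the sample size is $N\sim\mathrm{Poisson}(m)$. The pairs $(X_i,\xi_i)$ then form a Poisson process. Define
$$R(x,y)=K(x,y)-\mathbf k(x)^\top(K_X+\eta I)^{-1}\mathbf k(y),\qquad s(x)=\eta+R(x,x),$$
$$w(x)=(K_X+\eta I)^{-1}\mathbf k(x),\qquad \mathcal Wc=\sum_ic_iw_i .$$
A superscript $(i)$ deletes the $i$th point, and a superscript $z$ adds the point $z$. Schur complements give
$$w_i(x)=\frac{R^{(i)}(x,X_i)}{s_i},\qquad s_i:=s^{(i)}(X_i)=\frac1{[(K_X+\eta I)^{-1}]_{ii}},\tag{4.1}$$
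$$D_zR(x,y)=-\frac{R(x,z)R(z,y)}{s(z)},\qquad D_{(z,\xi)}\hat f(x)=\frac{R(x,z)}{s(z)}\big(f(z)+\xi-\hat f(z)\big).\tag{4.2}$$
For a finite signed measure $g$, or a function $g$ identified with $g\,d\mu$, we have
$$Kg-\mathcal W\big((Kg)|_X\big)=Rg,\qquad \|Rg\|_X^2\le(g,Rg).\tag{4.3}$$
The inequality follows by spectral calculus from $\eta^2(1+t)/(t+\eta)^2\le\eta/(t+\eta)$.

Let $R_1$ denote $R$ at $\eta=1$. It is the reproducing kernel of $\|\cdot\|_X$, and $R\preceq R_1\preceq K$. Let $u_j(x)$ be the diagonal of the kernel of the operator power $R^j$.

For a random field $U$, put $\langle U\rangle=m^{-1}\mathbb E\int U\,d\mu$. Call $U$ *tame* if, for every $p$, $\langle|U|^p\rangle\le C(A,p)$ whenever $d\ge d_0(A,p)$. The letter $T$ denotes nonnegative tame fields and may change at each occurrence.

We write $a\prec\kappa^\theta$ if, for every $\theta'<\theta$, $a\le C\kappa^{\theta'}$ for $d\ge d_0$, with $C,d_0$ depending only on $A,\theta'$. Since $\kappa^{1/4}<0.94^d$, the bound $a\prec\kappa^{1/4}$ implies $a\lesssim0.95^d$.

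We use two rules repeatedly.

* **(R1)** If $k(x,y)\ge0$ has tame row and column integrals, then $\int_yk(x,y)T(y)$ is tame. Indeed, $(\int kT)^p\le(\int k)^{p-1/2}(\int kT^{2p})^{1/2}$, and Cauchy–Schwarz and Fubini finish the proof.
* **(R2)** If $U\ge0$ is tame and $\langle U\rangle\prec\kappa^\theta$, then $\langle TU^r\rangle\prec\kappa^\theta$ for $r\ge1$. This is Hölder's inequality.

### 4.3. Proof outline for Theorem 2.2

**Step 1.** Beckner's inequality makes the fourth moment of a function of bounded energy exponentially small in $d$ (Section 5). This replaces independence of the features.

**Step 2.** At $\eta=0$, this can be used only after controlling the ill-conditioned parts of the design. We bound all fixed positive and negative spectral moments, with no logarithmic loss (Section 7).

**Step 3.** The field $s$ then concentrates around $s_*$. Consequently $\hat f-f_*$ is a compensated Poisson sum plus a small remainder (Sections 8.1–8.2).

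**Step 4.** We compute the variance of this sum and apply the Malliavin–Stein method, in the spirit of [PSTU10] (Sections 8.3–8.4).

## 5. Proof preliminaries

**Lemma 5.1.** *There is an absolute constant $J$ such that, under Assumptions 1 and 3, every $\varphi\in H$ satisfies*
$$\|\varphi\|_\infty^2\lesssim\mathcal E(\varphi),\qquad \int\varphi^4d\mu\lesssim\kappa\,\mathcal E(\varphi)^2 .$$

*Proof.* We have $\mathcal E(\varphi)\gtrsim m\sum_k|\varphi_k|^2(1+1/S_k)$. The first claim follows from Cauchy–Schwarz and $n(1)=1$.

For the second, first let $\varphi$ have spectrum in a finite set $B$. We claim that
$$\int|\varphi|^4dx\le\kappa\,|B+\mathsf J|\,\Big(\int|\varphi|^2dx\Big)^2.\tag{5.1}$$
Fix a nonzero real Schwartz function $\chi_0$ on $\mathbb R$ with spectrum in $[-1,1]$. Put $\chi(t)=\chi_0(Jt)$, and let $\chi_{\rm per}$ be the periodization of $\chi^2$. The function
$$\Phi_y(x)=\varphi(x)\prod_j\chi(x_j-y_j),\qquad x\in\mathbb R^d,$$
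has spectrum of measure at most $|B+\mathsf J|$.

Apply (T1) to $\Phi_y$ and integrate over $y\in[0,1]^d$. The left side becomes $\|\chi\|_4^{4d}\int|\varphi|^4dx$. On the right, $\|\Phi_y\|_{L^2}^2$ is a convolution of $|\varphi|^2$ with a tensor power of $\chi_{\rm per}$. By Young's inequality,
$$\int\|\Phi_y\|_{L^2}^4\,dy\le\|\chi_{\rm per}\|_{L^2[0,1]}^{2d}\Big(\int|\varphi|^2dx\Big)^2 .$$
Since $\|\chi_{\rm per}\|_{L^2[0,1]}^2/\|\chi\|_4^4\to1$ as $J\to\infty$, a large absolute $J$ gives (5.1).

Now decompose a general $\varphi$ into pieces $\varphi^{(j)}$ with spectra $B_0=\Omega_1$ and $B_j=\Omega_{2^{-j}}\setminus\Omega_{2^{1-j}}$, $j\ge1$. Since $n(2^{-j})\le2^j$, Assumption 3 gives $|B_j+\mathsf J|\le4\cdot2^jm$. Also $\int|\varphi^{(j)}|^2dx\lesssim2^{-j}\mathcal E(\varphi)/m$. Hence $\int|\varphi^{(j)}|^4d\mu\lesssim2^{-j}\kappa\,\mathcal E(\varphi)^2$, and we sum the $L^4$ norms. ∎

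**Lemma 5.2.** *For $\theta>0$, put $c_k=\min(S_k/\theta,1)$ and $u=m^{-1}\sum_kc_k$, and suppose $u\ge40A$. Let*
$$Q(x)=(mu)^{-1}\sum_kc_ke^{2\pi ik\cdot x},$$
*and let $\Phi(x)$ be unit vectors in a real Hilbert space with Gram kernel $Q(x-y)$. Then:*

1. *$K\succeq\theta uQ$. Both $\int_yQ(x-y)^2$ and the operator norm of $Q$ are at most $A/u$.*
2. *For every subspace $V$ of dimension at most $j$ and every $r\le1/4$,*
$$\mu\{y:\operatorname{dist}(\Phi(y),V)\le r\}\le(3/r)^j(8r)^d .$$

*Proof.* Part 1 follows from $0\le c_k\le1$ and $\theta c_k\le S_k$.

For part 2, let $e$ be a coordinate vector. The layer cake formula and Assumption 3 give
$$\sum_k|c_{k+e}-c_k|\le0.2\,mu+2m\le mu/4 .$$
Thus $|Q(y)|\,|e^{2\pi iy_l}-1|\le1/4$ for each coordinate $l$.

Let $B_r=\{y:|\Phi(y)-\Phi(0)|\le r\}$. Since $Q\ge1/2$ on $B_1$, this set lies in $[-1/10,1/10]^d$ and has volume at most $4/(mu)$.

If $y\in B_r$ and $l\le1/r$ is a positive integer, the triangle inequality gives $ly\in B_1$ modulo $\mathbb Z^d$. By induction on $l$, this also holds without reduction modulo $\mathbb Z^d$. Therefore $\operatorname{vol}(B_r)\le\lfloor1/r\rfloor^{-d}\operatorname{vol}(B_1)$. It follows that every translate of $B_r$, $r\le1$, has $\mu$-measure at most $(2r)^d$.

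Finally, the unit ball of $V$ has an $r$-net of size at most $(3/r)^j$. The points $y$ with $\Phi(y)$ within $2r$ of a given net point lie in one translate of $B_{4r}$. ∎

## 6. Properties of the fixed point equation

Put $\mathcal Tv(x)=\eta+G_v(x,x)$. The map $\mathcal T$ is increasing, and
$$G_v-G_{v'}=G_v\Big(\frac1{v'}-\frac1v\Big)G_{v'},\qquad \int_y\frac{G_v(x,y)^2}{v(y)}\le G_v(x,x),\qquad \|G_v\|_{\rm op}\le\sup v.\tag{6.1}$$

*Proof of Proposition 2.1.* For a constant profile $\theta$, comparison with constant densities gives
$$(\theta/A)\,n(\theta/A)\le\mathcal T\theta\le A\theta\,n(A\theta).\tag{6.2}$$
By Assumption 2, $\mathcal T\theta/\theta$ tends to $\infty$ as $\theta\to0$ and to $0$ as $\theta\to\infty$, at rates depending only on $A$. Iterating $\mathcal T$ from a small constant gives an increasing bounded sequence. By (6.1), its limit is a fixed point $s_*\in[c,C]$.

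Put $\Pi_v(x,y)=G_v(x,y)^2/(v(x)v(y))$. By the spectral theorem, $t\mapsto\mathcal T(ts_*)(x)$ is concave. Its derivative at $t=1$ is $s_*(x)\int_y\Pi_{s_*}(x,y)$. By (6.2), there is a constant $t_0\in(0,1/2)$ with $\mathcal T(t_0s_*)\ge2t_0s_*$. Concavity yields
$$\int_y\Pi_{s_*}(x,y)\le\frac{1-2t_0}{1-t_0}\le1-t_0 .$$
The kernel $\Pi_{s_*}$ is symmetric, and $\ell(x,y)^2=s_*(x)\Pi_{s_*}(x,y)/s_*(y)$. This proves part 2.

Uniqueness follows from the next estimate, whose proof is a standard Dyson equation argument (cf. [HLN07]). For every profile $v$,
$$\int|v-s_*|\,d\mu\le C'\int|v-\mathcal Tv|\,d\mu,\tag{6.3}$$
where $C'$ depends on $A$ and the bounds on $v$. To see this, put $z=|v-s_*|/\sqrt{vs_*}$. The first identity in (6.1) and the arithmetic–geometric mean inequality give
$$z\le\tfrac12(\Pi_v+\Pi_{s_*})z+C'|v-\mathcal Tv| .$$
Integrate, using $\int_x\Pi_v(x,y)\le\mathcal Tv(y)/v(y)$ and the boundedness of $z$. This gives $\frac{t_0}2\int z\,d\mu\le C'\int|v-\mathcal Tv|\,d\mu$. ∎

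## 7. A priori estimates

In this section $\rho$ may be any function with values in $[1/(2A),A]$, and the design is Poisson with intensity $\mu$. The estimates of Section 5 remain valid.

### 7.1. Small eigenvalues

**Proposition 7.1.** *For $p\ge1$ and $d\ge d_0(A,p)$, we have $\mathbb E\operatorname{tr}(K_X+\eta I)^{-p}\lesssim m$.*

*Proof.* It suffices to show that, for every $p'$ and all small $\theta$, the expected number of eigenvalues in $[0,\theta]$ is $O(m\theta^{p'/A})$.

We may assume $\eta\le\theta$. In Lemma 5.2 we then have $u\ge n(\theta)-1\gtrsim\theta^{-1/A}$. Put $\zeta=u^{-1/4}$. Since $K_X\succeq\theta uQ_X$ and $u\sqrt\zeta\ge1$, it suffices to prove
$$\mathbb E\,\#\{\text{eigenvalues of }Q_X\text{ below }2\sqrt\zeta\}\lesssim mu^{-p'}.\tag{7.1}$$

**Step 1: small entries.** Let $Z=\sum_iz(X_i)\otimes z(X_i)$ be a Poisson sum of bounded rank one operators. For integers $k\ge2$, we have the Rosenthal-type bound
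$$\mathbb E\operatorname{tr}Z^k\lesssim\operatorname{tr}(\mathbb EZ)^k+\int|z|^{2k}d\mu .\tag{7.2}$$
Indeed, Mecke's formula gives $\mathbb E\operatorname{tr}Z^k=\mathbb E\int(z,(Z+z\otimes z)^{k-1}z)\,d\mu$. Expand the power and apply Jensen's inequality to each factor $(z,Z^az)$. The integrand is at most $2^k[(z,Z^{k-1}z)+|z|^{2k}]$. Hölder's and Young's inequalities now give (7.2).

Let $Q'=Q\mathbf 1_{|Q|\le\zeta}$ and $E=(Q'(X_i-X_j))_{i,j}$. This matrix has zero diagonal. For large $u$,
$$|Q'|\le\zeta,\qquad \int_yQ'(x-y)^2\le\zeta^2,\qquad \|Q'\|_{\rm op}\le\frac Au+\frac A{u\zeta}\le\zeta .$$
Split the sample by fair coins into two independent processes $(X_i^\circ)$ and $(X_j')$. The matrix $E$ is four times the average over the coins of one off-diagonal block. By Jensen's inequality it suffices to bound the Schatten norms of the block $(Q'(X^\circ_i-X'_j))_{i,j}$.

Apply (7.2) conditionally on $X'$, with $z(x)=(Q'(x-X'_j))_j$. Here $\mathbb E|z(x)|^{2k}\lesssim\zeta^{2k}$, because $|z(x)|^2$ is a Poisson sum whose terms and mean are at most $\zeta^2$. The conditional mean of $Z$ is half the Gram matrix of the functions $Q'(\cdot-X'_j)$ in $L^2(\mu)$. A second application of (7.2), to these functions, gives
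$$\mathbb E\operatorname{tr}E^{2k}\lesssim m\zeta^{2k}.$$
So $E$ has on average $O(m\zeta^k)$ eigenvalues below $-\sqrt\zeta$, for every fixed $k$.

**Step 2: large entries.** Join $X_i$ and $X_l$ when $|Q(X_i-X_l)|>\zeta$. The neighborhood of any point has measure at most $Au^{-1/2}$. Fix an integer $j\ge2p'$. Call a connected component *good* if it has at most $j$ points and its Gram matrix has least eigenvalue at least $4\sqrt\zeta$.

Counting rooted trees with Mecke's formula shows that on average $O(mu^{-j/2})$ points lie in components with more than $j$ points.

Consider a smaller component that is not good. Order it so that each point after the first is joined to an earlier one. Its Gram determinant is at most $4j^j\sqrt\zeta$. This determinant is the product of the squared distances of each $\Phi(X_i)$ from the span of its predecessors. Hence one of these distances is at most $r=Cu^{-1/(16j)}$.

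The expected number of connected tuples of predecessors is $O(m)$. By Lemma 5.2 and Mecke's formula, the expected number of such components is therefore
$$O\big(m(3/r)^j(8r)^d\big)=O\big(mr^{d/2-j}\big),$$
once $r\le1/64$. This is $O(mu^{-p'})$ for $d\ge d_0$.

**Step 3: conclusion.** The matrix $Q_X-E$ is block diagonal over the components. On a good component it is at least $4\sqrt\zeta-j\zeta\ge3\sqrt\zeta$. Thus $Q_X\succeq2\sqrt\zeta$ on the vectors that are supported on good components and orthogonal to the eigenvectors of $E$ below $-\sqrt\zeta$. Steps 1 and 2 bound the codimension of this subspace, which proves (7.1). ∎

### 7.2. Large eigenvalues

**Proposition 7.2.** *For $t\ge C$, the expected number of eigenvalues of $R_1$ above $2t$ is at most $Cm\exp(-ct^{1/A})$. Consequently, for $p\ge1$,*
$$\mathbb E\operatorname{tr}R_1^p\lesssim m,\qquad \mathbb E\,\|R_1\|_{\rm op}^p\mathbf 1\{\|R_1\|_{\rm op}>C_p\log^A(em)\}\lesssim1 .$$

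*Proof.* Give $H$ the squared norm $\|\varphi\|_H^2+\|\varphi\|_2^2/t$. In this space put $z(y)=G_t(y,\cdot)/\sqrt t$, $Z=\sum_iz(X_i)\otimes z(X_i)$ and $\bar Z=\mathbb EZ$. As in (6.2), $|z|^2\le\omega:=Ct^{-1/A}$. Also $\bar Z\preceq I$ and $\operatorname{tr}\bar Z\lesssim m\omega$.

The quadratic form of $I-\bar Z+Z$ is at most $\|\varphi\|_X^2$. By the min-max principle, the count in question is at most the number of eigenvalues of $Y=\bar Z-Z$ above $1/2$.

Compress to a finite-dimensional subspace, split the process into many independent copies of small intensity, and apply (T3). In the limit,
$$\mathbb E\operatorname{tr}e^{\theta Y}\le\operatorname{tr}\exp\int\big(e^{-\theta z\otimes z}-I+\theta z\otimes z\big)d\mu\le\operatorname{tr}e^{\theta^2\omega\bar Z/2}.$$
Subtracting the dimension, as in [Min17], gives
$$\mathbb E\operatorname{tr}(e^{\theta Y}-I-\theta Y)\le e^{\theta^2\omega/2}\operatorname{tr}\bar Z .$$
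Take $\theta=1/(2\omega)$. The expected count is at most $Cme^{-1/(8\omega)}$, uniformly over the compression. This proves the first claim.

The remaining claims follow by integration in $t$. The eigenvalues below a constant are controlled by $R_1\preceq K$ and $\sum_k\min(S_k,1)\le2m$. ∎

### 7.3. Consequences

**Lemma 7.3.** *The fields $u_j$, $s$, $1/s$, $|w|$ and $\sum_iw_i^2s_i$ are tame, and*
$$\int_yR(x,y)^4\le\kappa T(x).\tag{7.3}$$
*Moreover, $c\le\mathbb Es(x)\le C$ for every $x$. As an operator into $(H,\mathcal E)$, $\mathcal W$ satisfies $\mathbb E\|\mathcal W\|^{2p}\lesssim m$.*

*Proof.* By (4.1), Jensen's inequality and Mecke's formula, $m\langle s^{-p}\rangle\le\mathbb E\operatorname{tr}(K_X+\eta I)^{-p}$. So $1/s$ is tame.

By (4.3), $\mathcal E(R(x,\cdot))\le u_1+u_2$. Lemma 5.1 therefore gives $u_1^2\lesssim u_1+u_2$. By Mercer's expansion, $u_{j+1}(x)$ is the $j$th moment of a positive measure of mass $u_1(x)$. Jensen's inequality yields
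$$u_1^{p+1}\lesssim1+u_{p+1},\qquad u_{j+1}^p\le u_1^{p-1/2}u_{2jp+1}^{1/2}.$$
Since $m\langle u_j\rangle=\mathbb E\operatorname{tr}R^j\lesssim m$, all $u_j$ are tame. Lemma 5.1 now gives (7.3).

The field $s$ decreases when points are added. Couple the design between homogeneous Poisson processes of intensities $m/(2A)$ and $mA$. For these, pointwise and averaged moments coincide. This gives the bounds on $\mathbb Es(x)$.

Let $B=\mathcal W^*\mathcal W$, with $\mathcal W$ mapping into $(H,\mathcal E)$. We have
$$\|\mathcal Wc\|_X^2\le c^\top\big(I+(K_X+\eta I)^{-1}\big)c .$$
The embedding of $(H,\|\cdot\|_X)$ into $L^2(\mu)$ has the eigenvalues of $R_1$ as its squared singular values. Hölder's inequality for Schatten norms and Propositions 7.1–7.2 give $\mathbb E\operatorname{tr}B^p\lesssim m$.

Next, $|w(x)|^2=(\mathcal Ww(x))(x)$, so Lemma 5.1 gives $|w|^4\lesssim w^\top Bw$. By Jensen's inequality, $|w|^{2p+2}\lesssim w^\top B^pw$. Integrating and using $\int ww^\top d\mu\preceq B$ shows that $|w|$ is tame.

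Finally,
$$\Big(\sum_iw_i^2s_i\Big)^p\le|w|^{2p-1}\Big(\sum_iw_i^2s_i^{2p}\Big)^{1/2},$$
and $\langle\sum_iw_i^2s_i^{2p}\rangle=\langle u_2s^{2p-2}\rangle$ by Mecke's formula. ∎

Split the design by fair coins into $\mathcal X^\circ$ and $\mathcal X'$. Let $R^\circ$ be $R_1$ for the design $\mathcal X^\circ$. Its diagonal $u^\circ$ is tame by the same proof. The next lemma uses Gaussian PAC-Bayes smoothing, as in [LS02].

**Lemma 7.4.** *For $1\le q<2$ there is a random variable $\Theta$, with each moment bounded by a constant, such that for all $\varphi\in H$,*
$$m^{-1}\int|\varphi|^qd\mu\le\Theta\,\big(\|\varphi\|_X^2/m\big)^{q/2}.$$

*Proof.* Assume $\|\varphi\|_X^2=m$, and fix $q<q'<2$ and $t\ge1$. Given $\mathcal X^\circ$, let $\pi_0$ be the law of the centered Gaussian field with covariance $t^{q'}R^\circ$. Its shift $\pi_\varphi$ by $\varphi$ has relative entropy at most $mt^{-q'}/2$ with respect to $\pi_0$.

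For a field $g$, put $U_g=\{|g|>t\}$ and
$$\Delta(g)=\tfrac12(1-e^{-1})\,\mu(U_g)-\#(\mathcal X'\cap U_g).$$
The variable $Z_t=\int e^{\Delta}d\pi_0$ has mean one and does not depend on $\varphi$. The Donsker–Varadhan inequality gives
$$\int\Delta\,d\pi_\varphi\le mt^{-q'}/2+\log Z_t .$$
If $|\varphi(y)|>t$, then $\pi_\varphi(y\in U_g)\ge1/2$. If $|\varphi(y)|\le t/2$, then Markov's inequality gives $\pi_\varphi(y\in U_g)\lesssim t^{-2}u^\circ(y)^p$ for a large $p=p(q')$. At most $4m/t^2$ sample points have $|\varphi|>t/2$. Therefore
$$\mu\{|\varphi|>t\}\lesssim mt^{-q'}+t^{-2}\sum_{y\in\mathcal X'}u^\circ(y)^p+\log_+Z_t .$$
Multiply by $t^q$ and sum over dyadic $t\le m^{1/4}$. The remaining values satisfy
$$\int_{|\varphi|>m^{1/4}}|\varphi|^qd\mu\le m^{-(2-q)/4}\|R^\circ\|_{\rm op}\,m .$$
After division by $m$, every term has bounded moments. This uses tameness of $u^\circ$, the identity $\mathbb EZ_t=1$, and Proposition 7.2. ∎

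## 8. Proof of Theorems 2.2 and 3.1

### 8.1. Concentration of the implicit regularization

Put $h=s_*/s-1$.

**Lemma 8.1.** *For all tame fields,*
$$\langle Th^2\rangle\prec\kappa^{1/2},\qquad \Big\langle\int_zT(\cdot)T(z)\big(D_zh(\cdot)\big)^2\Big\rangle\prec\kappa .$$

*Proof.* Let $v=\mathbb Es$, a profile with values in $[c,C]$. The Poincaré inequality, (4.2) and (7.3) give $\langle(s-v)^2\rangle\lesssim\kappa$.

Apply (4.3) to the identity $K=G_v+Kv^{-1}G_v$. This gives
$$R(x,x)=G_v(x,x)-\sum_iw_i(x)G_v(X_i,x)+\int_y\frac{R(x,y)G_v(y,x)}{v(y)} .$$
By Mecke's formula,
$$v(x)-\mathcal Tv(x)=\mathbb E\int_yR(x,y)\Big(\frac1{v(y)}-\frac1{s(y)}\Big)G_v(y,x).$$
Cauchy–Schwarz in $x$ yields $\langle|v-\mathcal Tv|\rangle\le\langle T|s-v|\rangle\lesssim\kappa^{1/2}$. By (6.3), $\langle(s-s_*)^2\rangle\lesssim\kappa^{1/2}$. The first claim follows from (R2).

For the second, put $j(y,z)=R(y,z)^2/s(z)$. Then $|D_zh(y)|\lesssim j(y,z)/s^z(y)^2$. The measure $m^{-1}j(y,z)^2\,\mu(dy)\mu(dz)\,d\mathbb P$ has mass $O(\kappa)$ by (7.3).

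Under this measure, $T(y)$ and $T(z)$ have bounded moments, by (R1). So does $1/s^z(y)$, since Mecke's formula expresses its $p$th moment as
$$\Big\langle s^{-p}\sum_i(w_i^2s_i)^2\Big\rangle\lesssim1 .$$
Hölder's inequality completes the proof. ∎

### 8.2. An exact decomposition

Put
$$\beta=\frac b{s_*},\qquad a(y,\xi)=\frac{b(y)+\xi}{s_*(y)},\qquad \varpi=\mathbb E_\xi a^2,\qquad F=\hat f-f_* .$$
The first order condition for $f_*$ reads $f_*=K\beta$. Hence (4.3) gives
$$F=\sum_iw_i\cdot\big(b(X_i)+\xi_i\big)-R\beta .\tag{8.1}$$
By (4.1), this equals $F=M+r$, where $r=r_1+r_2$ and
$$M(x)=\delta\big(R(x,\cdot)a\big),\qquad r_1(x)=\delta\big(R(x,\cdot)ha\big),\qquad r_2=R(h\beta).$$

We use this decomposition in two cases.

* **Case I** is the given target and noise.
* **Case II** is the family of noiseless targets $K(\cdot,z)$, $z\in\mathbb T$. Here $b=G(\cdot,z)$ and $f-\hat f=R(\cdot,z)$. We regard the family as one $L^2(\mu)$-valued target, so that squares are integrated over $z$.

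In both cases $|\beta|$ and $\varpi$ are bounded by constants, using (6.1) in Case II.

**Lemma 8.2.** *In both cases, $\langle|r_1|^2\rangle\prec\kappa^{1/2}$. In Case II, $\langle|r_2|^2\rangle\prec\kappa^{1/2}$. In Case I, for every $1\le q<2$,*
$$\langle|r_2|^q\rangle^{1/q}\prec\kappa^{1/4},\qquad \langle r_2^2\rangle\prec\kappa^{1/2}\,\|b\|_\infty^2\log^A(em).$$

*Proof.* We have
$$D_z[R(x,y)h(y)]=h(y)D_zR(x,y)+R^z(x,y)D_zh(y).$$
By (4.2),
$$\int_x(D_zR(x,y))^2=T(z)R(z,y)^2,\qquad \int_xR^z(x,y)^2\le T(y)T(z).$$
The bound on $r_1$ follows from (T2), (R1) and Lemma 8.1.

In Case II, the Hilbert–Schmidt norm gives
$$m\langle|r_2|^2\rangle=\mathbb E\|Rhs_*^{-1}G\|_{\rm HS}^2\lesssim m\langle u_2h^2\rangle .$$

In Case I we first bound $I=(h\beta,Rh\beta)$. For $X_i\in\mathcal X'$, put $c_i=2h^{(i)}(X_i)\beta(X_i)$. Let $g$ be the signed measure $h\beta\,d\mu$ minus the point masses $c_i$ at these points. The restriction of $R$ to the design is $\eta K_X(K_X+\eta I)^{-1}$, which has norm at most $1$. Also $R\preceq R^\circ$. Therefore
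$$I\le2(g,R^\circ g)+2|c|^2 .$$
Conditionally on $\mathcal X^\circ$, the measure $-g/2$ is a compensated sum over $\mathcal X'$. Apply (T2) coordinatewise in a feature space of $R^\circ$. Together with Lemma 8.1, this gives
$$\frac{\mathbb EI}m\lesssim\|b\|_\infty^2\Big\langle(1+u^\circ)h^2+u^\circ\!\int_z(D_zh)^2\Big\rangle\prec\kappa^{1/2}\|b\|_\infty^2 .$$
Since $\|r_2\|_X^2\le I$, Lemma 7.4 and Hölder's inequality give the $L^q$ bound.

For the $L^2$ bound, use $\|r_2\|_2^2\le\|R\|_{\rm op}I$ when $\|R_1\|_{\rm op}\le C_p\log^A(em)$. On the complement, use $\|r_2\|_2^2\le\|R\|_{\rm op}^2\|h\beta\|_2^2$, Proposition 7.2, and Hölder's inequality with a large exponent. ∎

### 8.3. The effective noise

A subscript $\nu$ denotes convolution with $\nu$ in the first variable. This operation is bounded on every $L^p(\mu)$. Put $L=R_\nu$. By Jensen's inequality, the row and column integrals of $L(x,y)^2$ are tame, and those of $L(x,y)^4$ are at most $\kappa T$. Define
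$$U(x)=\int_yL(x,y)^2\varpi(y),\qquad V(x)=\int_y\ell_\nu(x,y)^2\gamma(y)^2 .$$
Thus $V(x)$ is the variance of $\nu*\hat f^{\rm seq}(x)$.

**Lemma 8.3.** *In Case I, $\langle|\mathbb EM_\nu^2-V|\rangle\prec\kappa^{1/4}$ and $\langle|U-V|\rangle\prec\kappa^{1/4}$.*

*Proof.* By (T2) and (4.2), in both cases,
$$\mathbb E|M_\nu(x)|^2=\mathbb EU(x)+\mathbb E\big(L(x,\cdot),\Psi L(x,\cdot)\big),\qquad \Psi(y,z)=\frac{\beta(y)\cdot\beta(z)\,R(y,z)^2}{s(y)s(z)}.\tag{8.2}$$
The kernel $\Psi$ is positive semidefinite by the Schur product theorem. In Case II this holds for each member of the family. So the last term is nonnegative, and its spatial average is at most
$$\frac Cm\,\mathbb E\operatorname{tr}(R^2\Psi)\lesssim\Big\langle s^{-2}u_4^{1/2}\Big(\int_zR(\cdot,z)^4\Big)^{1/2}\Big\rangle\lesssim\kappa^{1/2}.\tag{8.3}$$
In particular, $\langle|M_\nu|^2\rangle\lesssim1$.

Let $P(x,z)=\mathbb EL(x,z)^2$. In Case II, $L(x,z)=G_\nu(x,z)-M_\nu(x)-r_\nu(x)$. The member of the family indexed by $z$ has $\varpi(y)=\ell(z,y)^2$. Since $\mathbb EM_\nu=0$, Lemma 8.2 and (8.2)–(8.3) give
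$$P(x,\cdot)=G_\nu(x,\cdot)^2+\Lambda P(x,\cdot)+e(x,\cdot),\qquad \Big\langle\int_z|e(\cdot,z)|\Big\rangle\prec\kappa^{1/4}.$$
The operator $\Lambda$ is symmetric with respect to $s_*^{-2}d\mu$, and $(I-\Lambda)\gamma^2=b^2+\sigma^2$ for the target of Case I. Integrate the last equation against $\gamma^2s_*^{-2}d\mu$. Since $\gamma$ is bounded, we obtain in Case I
$$\langle|\mathbb EU-V|\rangle\prec\kappa^{1/4}.$$
With (8.2)–(8.3), this proves the first claim.

It remains to bound $\operatorname{Var}U$. Put $Y(x,z)=\int_yL(x,y)\varpi(y)R(y,z)$. Then
$$D_zU(x)=-2\frac{L(x,z)}{s(z)}Y(x,z)+\frac{L(x,z)^2}{s(z)^2}\int_yR(z,y)^2\varpi(y).$$
We have $Y(x,z)^2\le T(x)T(z)$ and $\mathbb E\|Y\|_{\rm HS}^2\lesssim\mathbb E\operatorname{tr}R^4\lesssim m$. By Cauchy–Schwarz,
$$\Big\langle\int_z\frac{L^2Y^2}{s(z)^2}\Big\rangle\le\Big\langle\int_z\frac{L^4Y^2}{s(z)^4}\Big\rangle^{1/2}\Big\langle\int_zY^2\Big\rangle^{1/2}\lesssim\kappa^{1/2}.$$
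The second term of $D_zU$ contributes $O(\kappa)$. The Poincaré inequality gives $\langle\operatorname{Var}U\rangle\lesssim\kappa^{1/2}$. ∎

Take $\nu$ to be the unit mass at $0$. Then $\hat f-f=M+r-b$ and $b^2+V=\gamma^2-\sigma^2$. Lemmas 8.2 and 8.3 prove Theorem 3.1 for a Poisson sample size. They also show that $\langle|F|^q\rangle\lesssim1$ for every $q<2$.

### 8.4. Gaussian approximation

Let $Z$ be an independent standard normal variable. Differentiate a test function along $\sqrt t\,F_\nu(x)+\sqrt{(1-t)V(x)}\,Z$ and integrate by parts in $Z$. This bounds the distance in Theorem 2.2 at $x$ by
$$\sup_\psi\big|\mathbb E[F_\nu\psi(F_\nu)-V\psi'(F_\nu)]\big|,\tag{8.4}$$
where $|\psi|,|\psi'|,|\psi''|\le1$. All bounds below are uniform in $\psi$ before averaging over $x$.

**Step 1: integration by parts.** By Lemma 8.2, we may replace the first factor $F_\nu$ in (8.4) by $M_\nu$, with average error $\prec\kappa^{1/4}$. By (4.2), adding the point $(y,\xi)$ changes $F_\nu(x)$ by
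$$\Delta=L(x,y)\,(1+h(y))\,\big(a(y,\xi)-F(y)/s_*(y)\big).$$
Hence (T2) gives
$$\mathbb EM_\nu\psi(F_\nu)=\mathbb E\int_yL(x,y)\,\mathbb E_\xi\, a\,\big[\psi(F_\nu+\Delta)-\psi(F_\nu)\big].$$
The bracket differs from $\psi'(F_\nu)\Delta$ by at most $2|\Delta|^{3/2}$. By interpolation, $\int_x|L(x,y)|^{5/2}\le\kappa^{1/4}T(y)$. The resulting average error is at most
$$\kappa^{1/4}\langle T(1+|F|)^{3/2}\rangle\lesssim\kappa^{1/4}.$$

In the linear term, remove $h$ and replace $F(y)$ by $M(y)$. This costs
$$\langle T|h|(1+|F|)\rangle+\langle T|r|\rangle\prec\kappa^{1/4},$$
by Hölder's inequality with $q$ close to $2$, (R2), and Lemmas 8.1–8.2. What remains is $\mathbb E\psi'(F_\nu)U-\mathcal J$, where, with $\tilde\beta=\beta/s_*$,
$$\mathcal J(x)=\mathbb E\,\psi'(F_\nu(x))\int_yL(x,y)^2\tilde\beta(y)M(y).$$
In view of Lemma 8.3, it suffices to show that $\mathcal J$ has average size $\prec\kappa^{1/4}$.

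**Step 2: two auxiliary bounds.** For any function $g$, Minkowski's inequality gives
$$\|Rg\|_2^2\le\|g\|_2\|R^2g\|_2\le\|g\|_2\int|g|\,u_4^{1/2}d\mu .$$
Apply this to $g_x=\tilde\beta L(x,\cdot)^2$ and to $g'_z=\tilde\beta R(\cdot,z)^2$. By (7.3) and (R1),
$$\|Rg_x\|_2\le\kappa^{1/4}T(x),\qquad \|Rg'_z\|_2\le\kappa^{1/4}T(z).\tag{8.5}$$
Define $\Xi(z)^2=\int_x(Rg_x)(z)^2$. By (8.5), $\langle\Xi^2\rangle\lesssim\kappa^{1/2}$. Cauchy–Schwarz gives
$$\Xi(z)^2\le\int_yR(z,y)^2\int_xL(x,y)^2T(x),$$
so $\Xi$ is tame by (R1).

**Step 3: a second integration by parts.** Applying (T2) to $M(y)$ gives
$$\mathcal J(x)=\mathbb E\int_y\int_zR(y,z)\,\tilde\beta(y)\,\mathbb E_\xi\, a(z,\xi)\,D_{(z,\xi)}\big[\psi'(F_\nu(x))L(x,y)^2\big].$$
By (4.2), the difference in this display equals
$$(D\psi')\,L(x,y)^2+(\psi'+D\psi')\Big[-\frac{2L(x,y)L(x,z)R(z,y)}{s(z)}+\frac{L(x,z)^2R(z,y)^2}{s(z)^2}\Big].$$
The factors involving $\psi'$ do not depend on $y$. Moreover $|\psi'+D\psi'|\le1$, and
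$$|D\psi'|\le|L(x,z)|\,T(z)\,\big(|a|+|F(z)|\big).$$
Integrate in $y$, take absolute values, and apply Cauchy–Schwarz in $x$. The three terms contribute on average at most
$$\langle T(1+|F|)\,\Xi\rangle,\qquad \langle T\,\|Rg'_\cdot\|_2\rangle,\qquad \Big\langle T\int_y|R(y,\cdot)|^3\Big\rangle .$$
The first is $\prec\kappa^{1/4}$, by Hölder's inequality with $q$ close to $2$ and (R2). The second is $O(\kappa^{1/4})$ by (8.5). The third is $O(\kappa^{1/2})$ by (7.3).

This proves Theorem 2.2 for a Poisson sample size.

### 8.5. Fixed sample size

Let $\hat f_n$ use the first $n$ terms of one i.i.d. sequence, and let $N\sim\mathrm{Poisson}(m)$ be independent of that sequence. Both theorems follow once we show
$$\langle(\hat f_m-\hat f_N)^2\rangle\lesssim m^{-2/5}.\tag{8.6}$$

Put $\Gamma_n=1+\|\mathcal W_n\|+\|R_n\|_{\rm op}$ and $\Gamma=\Gamma_m\vee\Gamma_N$. Since $\mathbb P(N=m)\gtrsim m^{-1/2}$, Section 7 gives $\mathbb E\Gamma^p\lesssim m^{3/2}$ for each fixed $p$. By (8.1) and (4.3),
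$$\mathbb E_\xi\,\mathcal E(\hat f_n-f_*)\lesssim\Gamma_n^2(m+n).\tag{8.7}$$

Let $N_-=m\wedge N$ and $N_+=m\vee N$. Adding observations equal to the current predictions does not change the estimator. Therefore
$$\hat f_{N_+}-\hat f_{N_-}=\mathcal W_{N_+}c,\qquad c_i=\big(Y_i-\hat f_{N_-}(X_i)\big)\mathbf 1_{i>N_-}.$$
On $\{\Gamma\le m^{1/50}\}$, bound $\|\mathcal W_{N_+}\|^2$ by $m^{1/25}$ and enlarge the event to $\{\Gamma_{N_-}\le m^{1/50}\}$. The new points are independent of $\hat f_{N_-}$. By (8.7), this event contributes at most $Cm^{2/25}\mathbb E|N-m|\lesssim m^{3/5}$ to $\mathbb E\|\hat f_m-\hat f_N\|_2^2$.

On the complement, (8.7) and Lemma 5.1 give $\mathbb E_\xi\|\mathcal W_{N_+}c\|_2^2\lesssim\Gamma^4mN_+$. This contributes $O(1)$, by the moment bound on $\Gamma$. Thus (8.6) holds. ∎

## 9. Proofs of Theorem 3.2 and Proposition 3.3

### 9.1. Proof of Theorem 3.2

Lattice point counting shows that $t^{1/\alpha}\mathcal N(t)$ has a positive limit as $t\to0$ and is bounded on $(0,\infty)$. Since $\tau\to0$ and $A\ge2\alpha$, Assumption 2 holds for large $m$. So does Assumption 3.

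Also $n(\theta)\to\theta^{-1/\alpha}$ locally uniformly. By convexity, the derivatives converge as well.

Let $g_\theta$ have Fourier coefficients $\theta c_k/m$, where $c_k=S_k/(S_k+\theta)$. This is the kernel $G_v$ when $\rho/v\equiv1/\theta$. Locally uniformly in $\theta$,
$$g_\theta(0)=\theta n(\theta)\to\theta^{1-1/\alpha},\qquad m\!\int g_\theta^2\,dx=\theta^2\big(n(\theta)+\theta n'(\theta)\big)\to(1-1/\alpha)\,\theta^{2-1/\alpha}.\tag{9.1}$$
The level sets of $(c_k)$ are lattice balls. The layer cake formula therefore gives $m^{-1}\sum_k|c_{k+e}-c_k|\to0$ for each coordinate vector $e$. By Parseval's identity, the measure $mg_\theta^2\,dx$ concentrates at $0$.

Put $v=\rho^{1-\alpha}$. Fix $x$ and let $\theta=\rho(x)^{-\alpha}$. The resolvent identity gives
$$G_v(\cdot,x)-g_\theta(\cdot-x)=m\int G_v(\cdot,y)\big(\rho(x)^\alpha-\rho(y)^\alpha\big)g_\theta(y-x)\,dy .$$
By continuity of $\rho$ and (6.1), this tends to zero in $L^2(\mu)$ and in $L^\infty$, uniformly in $x$. With (9.1), we obtain uniformly
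$$\mathcal Tv-v\to0,\qquad \int_y\frac{G_v(x,y)^2}{v(y)^2}\to1-\frac1\alpha .$$
By (6.3), $s_*-v\to0$ in $L^1(dx)$. By (6.1),
$$\|G-G_v\|_{\rm HS}^2\lesssim\|s_*-v\|_2^2=o(m).$$
Hence $\Lambda\mathbf 1\to1-1/\alpha$ in $L^1(dx)$.

For $f\in H$, the first order condition for $f_*$ gives $\mathcal E(b)\lesssim\|f\|_H^2$ in the normalized norm. This squared norm is the original one multiplied by the original value of $m\tau$, which is $O(m^{1-\alpha})$. So $\|b\|_\infty^2\log^A(em)\to0$ by Lemma 5.1. Finally,
$$(I-\Lambda)(\gamma^2-\alpha\sigma^2)=b^2+\alpha\sigma^2\big(\Lambda\mathbf 1-1+1/\alpha\big)\to0\quad\text{in }L^1(dx).$$
Proposition 2.1 gives $\gamma^2\to\alpha\sigma^2$ in $L^1(dx)$. Theorems 2.2 and 3.1 now give both conclusions. ∎

### 9.2. Proof of Proposition 3.3

By (8.6), we may use a Poisson sample size. Constants here depend on $\alpha$.

By translation invariance, $\mathbb ER(x,y)=\bar g(x-y)$, where $\bar g$ has nonnegative Fourier coefficients $\bar g_k/m$. Case II of Lemma 8.2 gives
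$$m^{-1}\sum_k\Big(\bar g_k-\frac{S_k}{1+S_k}\Big)^2\prec\kappa^{1/2}.$$
The ball $\Omega=\Omega_1$ satisfies $|\Omega|\asymp m$ and $|\Omega+\Omega|\lesssim2^dm$ for large $m$. Thus $\sum_{k\in\Omega}\bar g_k\gtrsim m$ for $d\ge d_0$. By Jensen, Parseval and Cauchy–Schwarz,
$$\Big\langle\int_xR(x,\cdot)^4\Big\rangle\ge\int\bar g^4d\mu\ge\frac{(\sum_{k\in\Omega}\bar g_k)^4}{m^3|\Omega+\Omega|}\gtrsim2^{-d}.$$
Since $\langle s^4\int_xR(x,\cdot)^4\rangle\lesssim1$, another application of Cauchy–Schwarz gives
$$\Big\langle\sum_iw_i^4\Big\rangle=\Big\langle s^{-4}\int_xR(x,\cdot)^4\Big\rangle\gtrsim4^{-d}.$$

Let $0<t\le1$ and $y_i=t^2w_i(x)^2/8$. Given the design, the mean of $\cos(t\hat f(x))$ is $\prod_i(1+y_i)^{-1}$ for Laplace noise and $\prod_ie^{-y_i}$ for Gaussian noise. The difference is always nonnegative. It is at least $c\sum_iy_i^2$ when $t|w(x)|\le1$. Its average is therefore at least
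$$ct^4\Big(\Big\langle\sum_iw_i^4\Big\rangle-t^2\langle|w|^6\rangle\Big).$$
Since $|w|$ is tame, taking $t^2$ to be a small multiple of $4^{-d}$ makes this at least $c\,64^{-d}$. The two noise laws have the same $\hat f^{\rm seq}$, so the triangle inequality completes the proof. ∎
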